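\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\kk}{\mathbf k}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\title{Cross ratios of many random points, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the law, up to M\"obius transformations, of $n$ independent
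uniform points on the $d$-dimensional sphere. Marshall and Martin found its
density for $n=4$, $d=2$. On the Riemann sphere we obtain, for every $n$, a
closed formula as a sum over triples of derivatives of the Bloch--Wigner
dilogarithm. For all $n\geq4$ and $d\geq2$ we obtain an explicit formula in
terms of volumes of ideal hyperbolic simplices. We then evaluate the mean
distance between two random geodesics of $\Hyp^{d+1}$ for every $d$. Its
values $\log4,\ \frac43,\ \log4-\frac1{16},\ \frac{416}{315},\dots$ decrease
to $\log(2+\sqrt3)$. In $\Hyp^3$ we find the entire distribution of the
distance, whose second moment is $\frac12+\frac74\zeta(3)$.
\end{abstract}

\section{The probability model}
Let $\mathbb S^d=\R^d\cup\{\infty\}$ be the boundary of hyperbolic space
$\Hyp^{d+1}$, of curvature $-1$. The uniform law on $\mathbb S^d$ is
\begin{equation}\label{eq:mu}
 \dd\mu(x)=\frac{c_d\dd x}{(1+|x|^2)^d},\qquad
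 c_d=\frac{\Gamma(d)}{\pi^{d/2}\Gamma(d/2)}.
\end{equation}
Let $X_1,\dots,X_n$ be independent with law $\mu$, and fix distinct points
$x_1,x_2,x_3\in\R^d$. Choose a M\"obius transformation $g$ with
\begin{equation}\label{eq:shape}
 X_i=g(x_i)\quad(i\leq3),\qquad\text{and put}\qquad
 Y_j=g^{-1}(X_j)\quad(j\geq4).
\end{equation}
We require $g$ to preserve orientation unless $d=1$. The possible choices form
a coset of a compact group, and we choose among them by Haar measure. We write
$\rho_{n,d}(x_1,\dots,x_n)$ for the Lebesgue density of $(Y_4,\dots,Y_n)$ at
$(x_4,\dots,x_n)$. For $d=2$ the map $g$ is unique and $\rho_{n,2}$ is a density
on the moduli space $M_{0,n}$. Letting $(x_1,x_2,x_3)$ tend to $(0,1,\infty)$
turns the $Y_j$ into cross ratios.

\medskip
Marshall and Martin \cite{MM} treat $n=4$, $d=2$, following the study of four
points on a circle in \cite{Martin}. Their Theorem~3.2 gives the density in
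closed form, and their Theorem~5.5 gives the mean distance $4/3$ between two
random geodesics. Expected volumes in the same model were found by Kabluchko
and Schange \cite{KS}. Theorems~\ref{thm:plane} and~\ref{thm:general} below
remove the restrictions on $n$ and $d$ from the density formula.
Theorem~\ref{thm:mean} extends the mean distance to every dimension, and
Theorem~\ref{thm:law} replaces the mean by the whole law when $d=2$.

\medskip
The integrals we meet are known in physics as contact Witten diagrams, or
$D$-functions, and some cases have been evaluated there. Those with four
points reduce to dilogarithms \cite{DO}, as do five-point examples \cite{GPZ},
so the four-point densities are implicit in that literature. Bliard
\cite{Bliard} evaluates them on the circle for every $n$; with
Theorem~\ref{thm:positive}, his formula (1.1) settles $d=1$. For unit weights
and even $n$, Nandan, Paulos, Spradlin and Volovich \cite{NPSV} decompose them
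into simplex volumes and lower-order terms, and check that the latter cancel
for six and eight points in the plane. Our problem requires every weight to
equal $d$. For $d\geq2$ we know of no earlier formula that covers all $n$.

\section{A positive formula for the density}
Let $x_1,\dots,x_n$ be distinct points of $\R^r$. It will be useful to allow
$r\ne d$. For $(w,t)\in\Hyp^{r+1}=\R^r\times(0,\infty)$ put
\[
 s=t^2,\qquad u_j=x_j-w,\qquad \ell_j=s+|u_j|^2,\qquad P_j=t/\ell_j.
\]
Set $G_{ij}=|x_i-x_j|^2$ and $q(\alpha)=\sum_{i<j}G_{ij}\alpha_i\alpha_j$. For
positive weights $\kk=(k_1,\dots,k_n)$ with sum $|\kk|$, define
\[
 W_\kk=\int_{\Hyp^{r+1}}\prod_jP_j^{k_j}\,\frac{\dd w\dd t}{t^{r+1}},\qquad
 J_\kk=\int_{(0,\infty)^n}e^{-q(\alpha)}\prod_j\alpha_j^{k_j-1}\dd\alpha.
\]
The following relation is standard for $D$-functions.

\begin{lemma}\label{lem:param}
Suppose $|\kk|>r$ and $2k_j<|\kk|$ for all $j$. Then $J_\kk$ is finite and real
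analytic in the points, and
\begin{equation}\label{eq:param}
 W_\kk=\frac{\pi^{r/2}\,\Gamma\bigl((|\kk|-r)/2\bigr)}{\prod_j\Gamma(k_j)}\,J_\kk.
\end{equation}
\end{lemma}
\begin{proof}
We have $q\geq c\,\alpha_j\sum_{i\neq j}\alpha_i$ for each $j$, where
$c=\min G_{ij}$. The region $\alpha_j>1$ therefore contributes at most a constant
times $\int_1^\infty\alpha^{2k_j-|\kk|-1}\dd\alpha<\infty$. The same bound applies
to complex $G_{ij}$ with real parts at least $c$, which gives analyticity.

Write $\Gamma(k_j)P_j^{k_j}=\int_0^\infty\alpha_j^{k_j-1}e^{-\alpha_j\ell_j/t}\dd\alpha_j$.
With $a=\sum\alpha_j$ and $y=a^{-1}\sum\alpha_jx_j$,
\begin{equation}\label{eq:square}
 \sum_j\alpha_j\ell_j=a\bigl(s+|w-y|^2\bigr)+q/a.
\end{equation}
Integration in $w$ and the substitution $\tau=at$ leave
$\pi^{r/2}\int_0^\infty\tau^{-r/2-1}e^{-\tau-q/\tau}\dd\tau$. Replacing $\alpha$ by
$\sqrt\tau\,\alpha$ proves \eqref{eq:param}.
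\end{proof}

\begin{theorem}[Normalized positive formula]\label{thm:positive}
For $n\geq3$ and $d\geq1$,
\begin{equation}\label{eq:positive}
 \boxed{\displaystyle
 \rho_{n,d}=\frac{2\,\Gamma\bigl((n-1)d/2\bigr)}
 {\pi^{(n-3)d/2}\,\Gamma(d/2)^n\,\Gamma(d)}\,
 (G_{12}G_{13}G_{23})^{d/2}\,J_{(d,\dots,d)}.}
\end{equation}
\end{theorem}
\begin{proof}
The M\"obius group is unimodular and acts transitively on distinct triples, with
compact stabilizers. The identity
\begin{equation}\label{eq:mobius}
 |gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2
\end{equation}
shows that it preserves
$\dd X_1\dd X_2\dd X_3/\prod_{i<j\leq3}|X_i-X_j|^d$. This measure is thus a multiple
of the image of Haar measure $\dd g$ under $g\mapsto(gx_1,gx_2,gx_3)$. Applying
\eqref{eq:mobius} again, we see that the joint law of $(g,Y_4,\dots,Y_n)$ is
proportional to
\[
 \prod_{j=1}^n\left(\frac{|g'(x_j)|}{1+|gx_j|^2}\right)^{d}\dd g\dd x_4\cdots\dd x_n.
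\]
Each fraction is the value of $P_j$ at the point $g^{-1}(0,1)\in\Hyp^{d+1}$, and
$g\mapsto g^{-1}(0,1)$ carries Haar measure to a multiple of hyperbolic volume.
Hence $\rho_{n,d}$ is proportional to $W_{(d,\dots,d)}$, with $r=d$. Since
$\int c_dP_j^d\dd x_j=1$,
\begin{equation}\label{eq:ratio}
 \rho_{n,d}=c_d^{\,n-3}\,
 \frac{W_{(d,\dots,d)}(x_1,\dots,x_n)}{W_{(d,d,d)}(x_1,x_2,x_3)}.
\end{equation}
In the variables $\alpha_1\alpha_2,\alpha_1\alpha_3,\alpha_2\alpha_3$ the
three-point integral factorizes, and
$J_{(d,d,d)}=\frac12\Gamma(d/2)^3(G_{12}G_{13}G_{23})^{-d/2}$.
Lemma~\ref{lem:param} completes the proof.
\end{proof}

Rescaling the $\alpha_j$ and using \eqref{eq:mobius} gives the transformation rule
\begin{equation}\label{eq:covariance}
 \rho_{n,d}(x_1,\dots,x_n)=\rho_{n,d}(gx_1,\dots,gx_n)\prod_{j\geq4}|g'(x_j)|^d.
\end{equation}

\section{Evaluation by the Bloch--Wigner dilogarithm}
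Write $D(z)=\operatorname{Im}\Li_2(z)+\arg(1-z)\log|z|$. This function is real
analytic on $\C\setminus\{0,1\}$. It is the signed volume of the ideal
tetrahedron $(0,1,z,\infty)$, and satisfies \cite{Zagier}
\begin{equation}\label{eq:dD}
 D(\ol z)=D(1-z)=-D(z),\qquad
 \mathrm dD=\log|z|\dd\arg(1-z)-\log|1-z|\dd\arg z.
\end{equation}
We shall write the integrand of $W$ as a derivative, with respect to the points
$x_j$, of a function with simple poles. The following observation justifies
the interchange.
\begin{quote}
$(*)$ Let $f(p,x)$ be smooth in $x$, possibly vector valued, and let $\mathcal L$
be a linear differential operator in $x$ with smooth coefficients independent of
$p$. If $\int|f|\dd p$ and $\int|\mathcal Lf|\dd p$ are locally bounded in $x$,
then $\int\mathcal Lf\dd p=\mathcal L\int f\dd p$ wherever both integrals are smooth.
\end{quote}
Indeed, pairing with a test function and using Fubini's theorem proves the
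equality in the sense of distributions.

\subsection{The master integral}
In this subsection $r\geq2$ is arbitrary. We call the points \emph{generic} if
any $r+1$ are affinely independent and no $r+2$ lie on a sphere. The letter $I$
denotes a set of $r+1$ indices. The corresponding Euclidean simplex $T_I$ has
volume $|T_I|$, circumcentre $o_I$ and circumradius $R_I$. Put
\[
 \Pi_I(x)=|x-o_I|^2-R_I^2,\qquad
 M_I^\eta=\int_0^\infty\!\!\int_{\R^r}
 \frac{s^{-\eta/2}\dd w\dd s}{\prod_{i\in I}\ell_i}\quad(\eta=0,1).
\]
Let $\Vol(I)$ be the $r$-dimensional volume of the ideal simplex with vertices
$x_i$, $i\in I$. Let $\Vol(I,\infty)$ be the $(r+1)$-dimensional volume obtained
by adding the vertex $\infty$. The next lemma is an instance of the known
relation between parameter integrals and simplex volumes \cite{DD,NPSV}.

\begin{lemma}\label{lem:master}
The functions $M_I^\eta$ are finite and real analytic, and
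\begin{equation}\label{eq:master}
 M_I^0=\frac{\pi^{r/2}\Gamma(r/2)}{(r-1)!\,|T_I|}\Vol(I,\infty),\qquad
 M_I^1=\frac{\pi^{(r+1)/2}\Gamma\bigl((r+1)/2\bigr)}{r!\,|T_I|\,R_I}\Vol(I).
\end{equation}
\end{lemma}
\begin{proof}
Use $\prod_I\ell_i^{-1}=r!\int(\sum_I\alpha_i\ell_i)^{-r-1}\dd\alpha$, integrated over
the standard simplex. By \eqref{eq:square}, the integrals in $w$ and $s$ are beta
integrals, and
\[
 M_I^\eta=\pi^{r/2}\,\Gamma\Bigl(1-\frac\eta2\Bigr)\Gamma\Bigl(\frac{r+\eta}2\Bigr)
 \int q(\alpha)^{-(r+\eta)/2}\dd\alpha.
\]
This converges at the vertices because $(r+\eta)/2<r$, and it is analytic in the
$G_{ij}$ by dominated convergence. In the variable $y=\sum_I\alpha_ix_i\in T_I$ we
have $q=R_I^2-|y-o_I|^2$ and $\dd y=r!\,|T_I|\dd\alpha$. Integrating $t^{-r-1}$ above
the hemisphere $t=\sqrt q$ gives $\int_{T_I}q^{-r/2}\dd y=r\Vol(I,\infty)$. The Klein
model in the circumscribed ball gives
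$R_I\int_{T_I}q^{-(r+1)/2}\dd y=\Vol(I)$.
\end{proof}

Now put $\xi=s+|w|^2$. Each $\ell_j=\xi-2w\cdot x_j+|x_j|^2$ is an affine function
of $(w,\xi)$, and \emph{degree} will always mean degree in these variables. In
particular, $s$ has degree two. The functions $\ell_i$, $i\in I$, have exactly one
common zero $p_I$, where $w=o_I$ and $s=-R_I^2$. There $\ell_l(p_I)=\Pi_I(x_l)$.

\begin{lemma}\label{lem:partial}
For generic points and any polynomial $N$ of degree at most $n-r-1$,
\begin{equation}\label{eq:partial}
 \int_0^\infty\!\!\int_{\R^r}\frac{s^{-\eta/2}N}{\prod_j\ell_j}\dd w\dd s
 =\sum_I\frac{N(p_I)\,M_I^\eta}{\prod_{l\notin I}\Pi_I(x_l)}.
\end{equation}
If $N$ depends continuously on the points, the integral of the absolute value is
locally bounded.
\end{lemma}
\begin{proof}
We use the interpolation formula of Chung and Yao \cite{CY}. The product
$\prod_{l\notin I}\ell_l$ vanishes at $p_{I'}$ exactly when $I'\ne I$, so these
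$\binom n{r+1}$ products are linearly independent. Their number is the dimension
of the space of polynomials of degree at most $n-r-1$ in $r+1$ variables. Hence
\[
 N=\sum_IN(p_I)\prod_{l\notin I}\frac{\ell_l}{\Pi_I(x_l)}.
\]
Divide by $s^{\eta/2}\prod_j\ell_j$ and integrate.
\end{proof}

\subsection{Differentiation and the closed formula}
Take $r=d=2$, write $z_j\in\C$ for $x_j$, and let $\partial_j=\partial/\partial z_j$
be the Wirtinger derivative. For $I=\{i<j<k\}$ and $l\notin I$, put
\begin{gather*}
 V_I=(z_i-z_j)(z_i-z_k)(z_j-z_k),\qquad
 D_I=D\left(\frac{z_k-z_i}{z_j-z_i}\right),\qquad
 \partial_I=\partial_i\partial_j\partial_k,\\
 \Delta_{I,l}=\det\bigl(1,\ z_m,\ \ol z_m,\ |z_m|^2\bigr)_{m\in I\cup\{l\}}.
\end{gather*}
The determinant vanishes exactly when its four points lie on a circle or line.
Since $\ell_j=s+u_j\ol u_j$, the function $f_j=u_j/\ell_j$ satisfies
\begin{equation}\label{eq:df}
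 \partial_jf_j=s/\ell_j^2=P_j^2.
\end{equation}
Thus $s^{-2}\prod f_j$ is a primitive of the required integrand, but it is not
integrable at $s=0$. The next lemma removes that singularity without changing
the derivative.

\begin{lemma}\label{lem:primitive}
Let $n\geq3$, let the points be generic, and put
$b_i=\prod_{j\ne i}(\ol z_j-\ol z_i)^{-1}$ and
\[
 F=\frac1{s^2}\Biggl[\prod_jf_j-\sum_ib_if_i
 \Bigl(1-s\sum_{j\ne i}\frac1{\ell_j}\Bigr)\Biggr].
\]
Then $\partial_1\cdots\partial_nF=s^{n-2}\prod_j\ell_j^{-2}$. Moreover
$N=F\prod_j\ell_j$ is a polynomial of degree at most $n-3$, and
$N(p_I)=R_I^{-4}\prod_j(z_j-o_I)$.
\end{lemma}
\begin{proof}
The $b_i$ are antiholomorphic. Apart from this factor, each subtracted term
involves at most two of the points, so $\partial_1\cdots\partial_n$ annihilates it.
The first assertion follows from \eqref{eq:df}.

Fix $w$ different from every $z_j$, and put $e=1-s\sum_j|u_j|^{-2}$. Modulo $s^2$,
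\[
 \prod_jf_j\equiv\frac e{\prod_j\ol u_j},\qquad
 f_i\Bigl(1-s\sum_{j\ne i}\frac1{\ell_j}\Bigr)\equiv\frac e{\ol u_i}.
\]
Ordinary partial fractions in $\ol w$ give $\prod_j\ol u_j^{\,-1}=\sum_ib_i/\ol u_i$.
Therefore the polynomial
\[
 s^2N=\prod_ju_j-\sum_ib_iu_i\Biggl(\prod_{j\ne i}\ell_j
       -s\sum_{j\ne i}\ \prod_{k\ne i,j}\ell_k\Biggr)
\]
is divisible by $s^2$. Its degree is at most $n+1$, so $N$ is a polynomial of
degree at most $n-3$. At $p_I$ three of the $\ell_j$ vanish, and only the first
product survives.
\end{proof}

\begin{theorem}[Closed density formula on $M_{0,n}$]\label{thm:plane}
Let $n\geq3$. If no four of $z_1,\dots,z_n$ lie on a circle or line, then
\begin{equation}\label{eq:plane}
 \boxed{\displaystyle
 \rho_{n,2}=\frac{4\,|V_{\{1,2,3\}}|^2}{\ii\,\pi^{n-3}}
 \sum_{|I|=3}\frac1{\ol V_I}\,\partial_I
 \Biggl(D_I\prod_{l\notin I}\frac{|V_I|^2}{\Delta_{I,l}^2}\Biggr).}
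\end{equation}
In particular, $\rho_{n,2}$ is a linear combination of $1$, the $\log|z_i-z_j|$
and the $D_I$, with coefficients rational in the $z_j$ and $\ol z_j$.
\end{theorem}
\begin{proof}
Both sides are continuous, so we may assume that no three points are collinear.
For $I=\{i<j<k\}$ let
\[
 A_I=z_i(\ol z_j-\ol z_k)+z_j(\ol z_k-\ol z_i)+z_k(\ol z_i-\ol z_j).
\]
This is $-4\ii$ times the signed area of the triangle, so
Lemma~\ref{lem:master} gives $A_IM_I^0=-4\pi\ii D_I$. Put
$U_I=\prod_{m\in I}(z_m-o_I)$. Substituting $\ol z_m-\ol o_I=R_I^2/(z_m-o_I)$ for
$m\in I$ gives $A_I=-R_I^2V_I/U_I$ and $\ol V_I=-R_I^6V_I/U_I^2$. Consequently
\begin{equation}\label{eq:triangle}
 U_I/R_I^4=A_I/\ol V_I,\qquad |V_I|^2=-R_I^2A_I^2.
\end{equation}
Lemmas~\ref{lem:partial} and~\ref{lem:primitive} now give
\[
 \int_0^\infty\!\!\int_\C F\dd w\dd s
 =-4\pi\ii\sum_I\frac{D_I}{\ol V_I}\prod_{l\notin I}\frac{z_l-o_I}{\Pi_I(z_l)},
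\]
where $\dd w$ is planar area. By $(*)$, applying $\partial_1\cdots\partial_n$ to the
left side gives
\[
 \int_0^\infty\!\!\int_\C s^{n-2}\prod_j\ell_j^{-2}\dd w\dd s=2W_{(2,\dots,2)}.
\]
In the term indexed by $I$, differentiate first in the variables outside $I$.
Column operations give $\Delta_{I,l}=\pm A_I\Pi_I(z_l)$, so by \eqref{eq:triangle}
\[
 \partial_l\,\frac{z_l-o_I}{\Pi_I(z_l)}=\frac{-R_I^2}{\Pi_I(z_l)^2}
 =\frac{|V_I|^2}{\Delta_{I,l}^2}.
\]
Finally use \eqref{eq:ratio}, with $c_2=1/\pi$ and
$W_{(2,2,2)}=\pi/(2|V_{\{1,2,3\}}|^2)$. The last assertion follows from
\eqref{eq:dD}.
\end{proof}

\section{Evaluation in every dimension}
Let $n\geq4$ and $d\geq2$, and put
\[
 r=\min(d,n-2).
\]
Any $n$ points of $\mathbb S^d$ lie on a sphere of dimension $r$, so a M\"obius map
moves them into $\R^r$. By \eqref{eq:covariance} and continuity, it suffices to
evaluate $\rho_{n,d}$ at generic points of $\R^r$. We first evaluate $W_\kk$ at the
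lowest weights of the correct parity, and then raise the weights.

\subsection{The initial weights}
Let $\epsilon=1$ if $n$ is odd and $d$ is even, and let $\epsilon=0$ otherwise. Write
\[
 n-r-2-\epsilon=2\kappa-\eta,\qquad \kappa\in\{0,1,2,\dots\},\quad\eta\in\{0,1\}.
\]
With $M_I^\eta$ given by \eqref{eq:master}, define
\begin{equation}\label{eq:seed}
 E_I=\frac{(-R_I^2)^\kappa M_I^\eta}{2\prod_{l\notin I}\Pi_I(x_l)},\qquad
 \Sigma=\begin{cases}
 \sum_IE_I,&\epsilon=0,\\[4pt]
 \sum_I\bigl[(1-\frac r2)E_I+\frac12\dv_{x_1}\bigl((x_1-o_I)E_I\bigr)\bigr],&\epsilon=1.
 \end{cases}
\end{equation}
The case $\epsilon=\eta=0$ of the next lemma is a form of the decomposition in
\cite{NPSV}.

\begin{lemma}\label{lem:seed}
For generic points, $W_{(1+\epsilon,1,\dots,1)}=\Sigma$.
\end{lemma}
\begin{proof}
Changing variable from $t$ to $s$ gives
\[
 W_{(1+\epsilon,1,\dots,1)}=\frac12\int_0^\infty\!\!\int_{\R^r}
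 \Bigl(\frac s{\ell_1}\Bigr)^{\epsilon}
 \frac{s^{\kappa-\eta/2}}{\prod_j\ell_j}\dd w\dd s.
\]
Note that $2\kappa+\epsilon\leq n-r-1$. If $\epsilon=0$, apply
Lemma~\ref{lem:partial} to $N=s^\kappa$. If $\epsilon=1$, use
\[
 \frac s{\ell_1^2}=\Bigl(1-\frac r2\Bigr)\frac1{\ell_1}
                  +\frac12\dv_{x_1}\frac{u_1}{\ell_1}.
\]
Apply the same lemma to $s^\kappa$ and to the components of $s^\kappa u_1$, and
then use $(*)$.
\end{proof}

\subsection{Raising the weights}
For $i\ne j$ and $a,b>0$, put $v=x_i-x_j$ and
\begin{equation}\label{eq:raise}
 \mathsf R_{ij}^{a,b}=\frac1{4ab}\left(
 \frac{2\sum_{\mu,\nu}v_\mu v_\nu\,\partial_{x_{i\mu}}\partial_{x_{j\nu}}
       -2b\,v\cdot\nabla_i+2a\,v\cdot\nabla_j}{|v|^2}
 -\nabla_i\cdot\nabla_j\right).
\end{equation}
All coefficients stand to the left of the derivatives. This is a form of the
two-point conformal Casimir operator, whose action on $D$-functions is well
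known; see \cite{Zhou}.

\begin{lemma}\label{lem:raise}
$\mathsf R_{ij}^{a,b}(P_i^aP_j^b)=P_i^{a+1}P_j^{b+1}$.
\end{lemma}
\begin{proof}
Put $\mu_i=v\cdot u_i/\ell_i$ and $\mu_j=v\cdot u_j/\ell_j$. Since
$\nabla_iP_i^a=-2aP_i^au_i/\ell_i$, the left side is $P_i^aP_j^b$ times
\[
 \frac{2\mu_i\mu_j+\mu_i-\mu_j}{|v|^2}-\frac{u_i\cdot u_j}{\ell_i\ell_j}.
\]
Let $m=s+u_i\cdot u_j=\frac12(\ell_i+\ell_j-|v|^2)$. Then $\mu_i=1-m/\ell_i$ and
$\mu_j=m/\ell_j-1$. The first fraction equals $m/(\ell_i\ell_j)$, so the displayed
expression is $s/(\ell_i\ell_j)=P_iP_j$.
\end{proof}

Start with the weights $(1+\epsilon,1,\dots,1)$. \emph{Raising} a pair $(i,j)$ means
applying $\mathsf R_{ij}^{k_i,k_j}$, with the current weights, and then adding one
to both $k_i$ and $k_j$. If $d$ is even, first raise the $\lfloor n/2\rfloor$
disjoint pairs $(n-1,n),(n-3,n-2),\dots$, which makes every weight equal to $2$.
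Then, for either parity of $d$, go $\lfloor(d-1)/2\rfloor$ times round the cycle
$(1,2),(2,3),\dots,(n,1)$. Every weight is now $d$. Let $\mathsf R$ be the resulting
composition of operators.

\begin{theorem}[Closed density formula in every dimension]\label{thm:general}
For $n\geq4$, $d\geq2$ and generic points of $\R^r$,
\begin{equation}\label{eq:general}
 \boxed{\displaystyle
 \rho_{n,d}=\frac{2\,\Gamma\bigl((n-1)d/2\bigr)\,\Gamma(d)^{n-1}}
 {\pi^{((n-3)d+r)/2}\,\Gamma(d/2)^n\,\Gamma\bigl((nd-r)/2\bigr)}\,
 (G_{12}G_{13}G_{23})^{d/2}\ \mathsf R\,\Sigma,}
\end{equation}
where $\Sigma$ is the finite sum \eqref{eq:seed}.
\end{theorem}
\begin{proof}
The initial weights satisfy the hypotheses of Lemma~\ref{lem:param}. Each raising
preserves them, since it adds two to $|\kk|$ and at most one to each $k_j$. Every
intermediate $W_\kk$ is therefore finite and smooth. Lemmas~\ref{lem:seed}
and~\ref{lem:raise}, with $(*)$, give $W_{(d,\dots,d)}=\mathsf R\Sigma$ in $\R^r$. The
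integral $J_{(d,\dots,d)}$ depends only on the $G_{ij}$, so we may compute it from
\eqref{eq:param} in dimension $r$ and substitute in \eqref{eq:positive}.
\end{proof}

Apart from algebraic functions, the formula involves only volumes of ideal
simplices of dimension $r$ or $r+1$, and their derivatives. When $r=2$ these
volumes are $\pi$ and $|D_I|$.

\section{Distance between two random geodesics}
Let $H$ be the distance between two geodesics of $\Hyp^{d+1}$ whose four endpoints
are independent with law $\mu$, and put $m_d=\E H$. After a rotation, the
geodesics join $A$ to $\infty$ and $B$ to $C$, where $A,B,C$ are independent with
law $\mu$. Choose $Z\in\C$ so that the triangle $(0,1,Z)$ is similar to $(C,B,A)$.
For $d=2$ we take the cross ratio $Z=(A-C)/(B-C)$. Both geodesics lie in a totally
geodesic subspace of dimension at most three, so the distance formula of
\cite[\S5.3]{MM} gives
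\[
 \cosh H=\frac{|A-C|+|A-B|}{|B-C|}=|Z|+|1-Z|.
\]
Thus $H=h$ on the ellipse
$z(h,\theta)=\frac12\bigl(1+\cosh(h+\ii\theta)\bigr)$. The factorization
\[
 \tfrac12(\cosh\omega-\cosh\omega')
 =\tfrac14e^{\omega}(1-e^{\omega'-\omega})(1-e^{-\omega'-\omega})
\]
and Jensen's formula give
\begin{equation}\label{eq:jensen}
 \frac1{2\pi}\int_0^{2\pi}\log|Z-z(h,\theta)|\dd\theta=\max(H,h)-\log4
 \qquad(h\geq0).
\end{equation}
As in \cite{MM}, we therefore work with the logarithmic potential of $Z$.

\subsection{The mean in every dimension}
Let $\alpha,\beta,\gamma$ be independent gamma variables of shape $\nu>0$. For
$0<t<1$ define
\begin{gather*}
 U_\nu(t)=\frac12\,\E\log
 \frac{\alpha^{-1}+t^2\beta^{-1}+(1-t)^2\gamma^{-1}}{\beta^{-1}+\gamma^{-1}},\\
 M(\nu)=\log4+\int_0^1\frac{U_\nu(t)\dd t}{\pi\sqrt{t(1-t)}}.
\end{gather*}

\begin{lemma}\label{lem:M}
We have $m_d=M(d/2)$. The function $M$ extends holomorphically to
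$\operatorname{Re}\nu>0$, is $O(|\nu|)$ on $\operatorname{Re}\nu\geq\frac12$, and tends to
$\log(2+\sqrt3)$ as $\nu\to+\infty$.
\end{lemma}
\begin{proof}
Take $\nu=d/2$. The law \eqref{eq:mu} is that of a centred Gaussian vector with
random covariance $(2\alpha)^{-1}\mathrm{Id}$. Represent $A,B,C$ in this way, using
$\alpha,\beta,\gamma$. Then
\[
 |Z-t|=\frac{|A-tB-(1-t)C|}{|B-C|},
\]
and both vectors are conditionally isotropic Gaussians. The mean logarithm of the
length of such a vector is half the logarithm of its variance, plus a constant
depending only on $d$. Hence $\E\log|Z-t|=U_\nu(t)$. The mean absolute values of
these logarithms are bounded uniformly in $t$, so taking expectations in
\eqref{eq:jensen} at $h=0$ gives $m_d=M(d/2)$.

The fraction defining $U_\nu$ is homogeneous of degree zero. Therefore
\[
 M(\nu)=\frac{\Gamma(3\nu)}{\Gamma(\nu)^3}\int_{\alpha+\beta+\gamma=1}
 \Psi\cdot(\alpha\beta\gamma)^{\nu-1}\dd\alpha\dd\beta,
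\]
where $\Psi$ is independent of $\nu$, continuous on the open simplex, and bounded in
modulus by $\log4+\frac12\log(3/\alpha\beta\gamma)$. This gives the extension. On
$\operatorname{Re}\nu\geq\frac12$, Stirling's formula bounds the prefactor by a constant
times $|\nu|\,27^{\operatorname{Re}\nu}$. Since $27\alpha\beta\gamma\leq1$, the growth bound
follows.

The same estimate shows that the complement of any neighbourhood of the
barycentre contributes $o(1)$ as $\nu\to+\infty$. At the barycentre the fraction is
$1-t+t^2=|e^{\ii\pi/3}-t|^2$. By \eqref{eq:jensen}, the value of $\Psi$ there is
$\operatorname{arccosh}2=\log(2+\sqrt3)$.
\end{proof}

For odd $d$ the potential is a polynomial. Here $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{lemma}\label{lem:odd}
If $d=2N+1$ and $\nu=d/2$, then
\begin{equation}\label{eq:odd}
 U_\nu(t)=-\sum_{j=1}^N\frac{a_j(d)}{2j}\bigl(4t(1-t)\bigr)^j,\qquad
 a_j(d)=\frac{(-N)_j\,(\nu)_j}{(-2N)_j\,(2\nu)_j}.
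\end{equation}
\end{lemma}
\begin{proof}
Put $\phi_\nu(k)=\E e^{-k^2/4\alpha}=2^{1-\nu}k^\nu K_\nu(k)/\Gamma(\nu)$, where $K_\nu$ is
the modified Bessel function. Frullani's integral gives
\begin{equation}\label{eq:frullani}
 U_\nu(t)=\int_0^\infty\phi_\nu(k)
 \bigl[\phi_\nu(k)-\phi_\nu(tk)\,\phi_\nu((1-t)k)\bigr]\frac{\dd k}k.
\end{equation}
We use Macdonald's formula and the finite expansion at half-integer order
\cite[\S\S10.32, 10.49]{DLMF}:
\begin{align*}
 K_\nu(x)K_\nu(y)&=\frac12\int_0^\infty e^{-\tau/2-(x^2+y^2)/2\tau}
                  K_\nu\Bigl(\frac{xy}\tau\Bigr)\frac{\dd\tau}\tau,\\
 K_\nu(x)&=\sqrt{\frac\pi{2x}}\,e^{-x}\sum_{j=0}^N
          \frac{(2N-j)!}{j!\,(N-j)!\,(2x)^{N-j}}.
\end{align*}
Insert the second in the first and use
$\frac12\int_0^\infty e^{-\tau/2-k^2/2\tau}\tau^{\lambda-1}\dd\tau=k^\lambda K_\lambda(k)$.
The result is a classical product formula for Bessel polynomials (compare
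\cite{BV}):
\[
 \phi_\nu(x)\phi_\nu(y)=\sum_{j=0}^N
 \frac{(-N)_j}{j!\,(-2N)_j\,(\nu-j)_j}\,(xy)^j\,\phi_{\nu-j}(x+y).
\]
In \eqref{eq:frullani} the term $j=0$ cancels. For $j\geq1$, let $\alpha'$ be an
independent gamma variable of shape $\nu-j$. Then
\[
 \int_0^\infty k^{2j-1}\phi_\nu(k)\phi_{\nu-j}(k)\dd k
 =\frac{4^j(j-1)!}2\,\E\Bigl(\frac{\alpha\alpha'}{\alpha+\alpha'}\Bigr)^j
 =\frac{4^j(j-1)!}2\,\frac{(\nu)_j(\nu-j)_j}{(2\nu)_j}.
\]
The last step uses the independence of $\alpha+\alpha'$ and the beta variable
$\alpha/(\alpha+\alpha')$. Summation proves \eqref{eq:odd}.
\end{proof}

\begin{theorem}[Mean distance in every dimension]\label{thm:mean}
For every $d\geq1$,
\begin{equation}\label{eq:mean}
 \boxed{\displaystyle
 m_d-m_{d+2}=\delta_d:=\frac38\,
 \frac{\Gamma\bigl(\frac{3d}2\bigr)\,\Gamma\bigl(\frac{d+1}2\bigr)}
      {\Gamma\bigl(\frac{3d+5}2\bigr)\,\Gamma\bigl(\frac{d+2}2\bigr)},\qquad
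 m_d=\log(2+\sqrt3)+\sum_{k=0}^\infty\delta_{d+2k}.}
\end{equation}
The sequence $m_d$ is strictly decreasing, and
$m_d-\log(2+\sqrt3)\sim1/(12\sqrt3\,d^2)$. The number $m_d$ is rational for even $d$,
and $m_d-\log4$ is rational for odd $d$. The first values are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
 d&1&2&3&4&5&6\\\hline
 m_d&\log4&\frac43&\log4-\frac1{16}&\frac{416}{315}&\log4-\frac{103}{1536}&\frac{59392}{45045}
\end{array}
\]
\end{theorem}
\begin{proof}
First let $d=2N+1$. The arcsine mean of $(4t(1-t))^j$ is $(\frac12)_j/j!$, so
Lemma~\ref{lem:odd} gives
\[
 m_d=\log4-\sum_{j=1}^Na_j(d)\,\frac{(\frac12)_j}{2j\cdot j!}.
\]
In particular $m_1=\log4$ and $m_1-m_3=\frac1{16}=\delta_1$. Suppose $N\geq1$, so that
$a_{N+1}(d)=0$. For $1\leq j\leq N+1$,
\begin{align*}
 1-\frac{a_j(d)}{a_j(d+2)}
 &=1-\frac{d(d+1-2j)(d+j)(d+j+1)}{(d+1)(d+2j)(d+1-j)(d-j)}\\
 &=\frac{2(2d+1)\,j^2(j-1)}{(d+1)(d+2j)(d+1-j)(d-j)}.
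\end{align*}
Consequently, on shifting the summation index by two,
\begin{align*}
 m_d-m_{d+2}
 &=\frac{2d+1}{d+1}\sum_{j=2}^{N+1}
   \frac{(\frac12)_j\,a_j(d+2)}{(j-2)!\,(d+2j)(d+1-j)(d-j)}\\
 &=\frac{3(2d+1)}{64\,d(d+1)(d-2)(d+3)}\
   {}_3F_2\Bigl(1-N,\ \tfrac52,\ \tfrac d2+2;\ d+4,\ 3-d;\ 1\Bigr).
\end{align*}
The Pfaff--Saalsch\"utz identity \cite[\S16.4]{DLMF} states that
\[
 {}_3F_2(-k,a,b;c,1+a+b-c-k;1)=\frac{(c-a)_k(c-b)_k}{(c)_k(c-a-b)_k}.
\]
It evaluates our terminating series as
\[
 \frac{(d+\frac32)_{N-1}(\frac d2+2)_{N-1}}{(d+4)_{N-1}(\frac{d-1}2)_{N-1}}
 =\frac{(d-2)_6}{d+\frac12}\,
  \frac{\Gamma(\frac{3d}2)\,\Gamma(\frac{d-1}2)}{\Gamma(\frac{3d+5}2)\,\Gamma(\frac d2+2)}.
\]
Multiplying by the prefactor gives $\delta_d$.

To pass to even $d$, express $\delta$ through the beta function:
\begin{equation}\label{eq:beta}
 \delta_{2\nu}=\frac1{2\pi}\,\mathrm B(3\nu,\tfrac52)\,\mathrm B(\nu+\tfrac12,\tfrac12).
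\end{equation}
By Lemma~\ref{lem:M}, the function $M(\nu)-M(\nu+1)-\delta_{2\nu}$ is holomorphic and
polynomially bounded on $\operatorname{Re}\nu\geq\frac12$. We have shown that it vanishes
at $\nu=\frac12,\frac32,\dots$. By Carlson's theorem \cite[\S5.81]{Titchmarsh}, such a
function vanishes identically. This proves the recurrence for all $d$, and the
limit in Lemma~\ref{lem:M} gives the series.

By \eqref{eq:beta}, $\delta_d$ is strictly decreasing, and hence so is $m_d$.
Stirling's formula gives $\delta_d\sim1/(3\sqrt3\,d^3)$, from which the asymptotic
statement follows. Every $\delta_d$ is rational. The remaining assertions follow
from $m_1=\log4$ and the value $m_2=\frac43$ of \cite[Theorem~5.5]{MM}.
\end{proof}

\subsection{The distribution in three dimensions}
Now let $d=2$ and $U(z)=\E\log|Z-z|$. Put
$Q=\alpha\beta|1-z|^2+\alpha\gamma|z|^2+\beta\gamma$ on the simplex
$\alpha+\beta+\gamma=1$. Lemmas~5.3 and~3.1 of \cite{MM} state that
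\begin{equation}\label{eq:MM}
 U(z)=1+\int\log Q\dd\alpha\dd\beta,\qquad
 \int\frac{\dd\alpha\dd\beta}Q=\frac{2D(z)}{\operatorname{Im}z}\quad(\operatorname{Im}z>0).
\end{equation}
The first integral is evaluated there for negative real $z$. We need it off the
real axis.

\begin{lemma}\label{lem:U}
If $y=\operatorname{Im}z\ne0$, $a=|z|^2$ and $b=|1-z|^2$, then
\begin{equation}\label{eq:U}
 U(z)=-\frac12+\frac{ab}{2y^3}D(z)
      +\frac{a(1+b-a)\log a+b(1+a-b)\log b}{8y^2}.
\end{equation}
\end{lemma}
\begin{proof}
By conjugation we may take $y>0$. The map $(\alpha,\beta)\mapsto\alpha z+\beta$ carries
the simplex to the triangle $T=(0,1,z)$. Let $\xi$ denote position relative to its
circumcentre. Then $Q=R^2-|\xi|^2$ with $R^2=ab/4y^2$, and
\[
 \dv(\xi\log Q)=2\log Q+2-2R^2/Q.
\]
On an edge of length $l$ we have $Q=\tau(l-\tau)$, so the integral of $\log Q$ along
it is $2l(\log l-1)$. The signed distance from the circumcentre to that edge is
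$2\lambda|T|/l$, where $\lambda$ is the corresponding barycentric coordinate of the
circumcentre. Apply the divergence theorem; the logarithmic singularities at the
vertices contribute nothing. Since $\sum\lambda=1$, we obtain from \eqref{eq:MM}
\[
 \frac1{|T|}\int_T\log Q=-3+\frac{4R^2D(z)}y+2\sum_{\text{edges}}\lambda\log l.
\]
The left side is $2(U(z)-1)$. For $l^2=a$ we have $\lambda=a(1+b-a)/4y^2$, and
similarly for $l^2=b$. The third edge has $\log l=0$.
\end{proof}

For $h>0$ write $u=\cosh h$, $S=\sinh h$, and
\[
 L(h)=2\log\cosh h-h,\qquad \Phi(h)=-2\int_0^h\frac{L(\tau)}{\sinh\tau}\dd\tau.
\]
With $\chi_2(x)=\frac12\bigl(\Li_2(x)-\Li_2(-x)\bigr)$, differentiation verifies that
\begin{equation}\label{eq:Phi}
 \Phi(h)=4\chi_2(\sech h)-4\chi_2(e^{-h})+2L(h)\log\coth(h/2).
\end{equation}

\begin{theorem}[Law of the distance in $\Hyp^3$]\label{thm:law}
For $d=2$ and $h>0$,
\begin{equation}\label{eq:law}
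 \boxed{\displaystyle
 \Prob(H>h)=\frac{u(4-S^2)}{8S^2}\,\Phi+\frac{u^2(S^2+6)}{4S^4}\,L
 +\frac12-\frac u{4S}-\frac3{2S^2}+\frac{3u}{2S^3}.}
\end{equation}
Moreover $\E H^2=\frac12+\frac74\zeta(3)$.
\end{theorem}
\begin{proof}
Put $z=z(h,\theta)$, $v=\cos\theta$, $\sigma=\sin\theta$, $\Lambda=h-\log4$ and
$\lambda_\pm=\log\frac{u\pm v}2$. Let $\av{\cdot}$ denote the mean over $\theta$. Taking
expectations in \eqref{eq:jensen} gives
\[
 \E(H-h)^+=\av U-\Lambda.
\]
Here $|z|=(u+v)/2$, $|1-z|=(u-v)/2$ and $y=S\sigma/2$. Lemma~\ref{lem:U} becomes
\begin{equation}\label{eq:Uellipse}
 U=-\frac12+\Bigl(\frac S{4\sigma^3}+\frac1{2S\sigma}+\frac\sigma{4S^3}\Bigr)D
   +\sum_\pm\frac{(u\pm v)^2(1\mp uv)}{4S^2\sigma^2}\,\lambda_\pm,
\end{equation}
and \eqref{eq:dD} gives
\[
 \partial_\theta D=S\Bigl(\frac{\lambda_+}{u-v}-\frac{\lambda_-}{u+v}\Bigr),\qquad
 \partial_hD=-\sigma\Bigl(\frac{\lambda_+}{u-v}+\frac{\lambda_-}{u+v}\Bigr).
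\]
Each term of \eqref{eq:Uellipse} is periodic and meromorphic in $\theta$ near the
real axis. The poles at multiples of $\pi$ cancel in the sum, because $U$ is
bounded on the ellipse. We may therefore take all means along a line
$\operatorname{Im}\theta=\varepsilon$, with $\varepsilon>0$ small. On that line we can
separate the terms and integrate by parts. The shift $\theta\mapsto\theta+\pi$
exchanges the terms containing $\lambda_+$ and $\lambda_-$.

Four means are needed:
\begin{equation}\label{eq:means}
 \av{\lambda_+}=\Lambda,\qquad \av{v\lambda_+}=e^{-h},\qquad
 \av{\frac{\lambda_+}{u-v}}=\frac LS,\qquad
 \av{\frac{(1+uv)\lambda_+}{\sigma^2}}=-1.
\end{equation}
The first three follow from $\lambda_+=\Lambda+2\log|1+e^{-h+\ii\theta}|$, since
$S/(u-v)$ is the Poisson kernel of the unit disc at $e^{-h}$. For the fourth,
integrate by parts using $(1+uv)/\sigma^2=-\partial_\theta\bigl((u+v)/\sigma\bigr)$.

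The third mean gives $\partial_h\av{D/\sigma}=-2L/S$. Thus $\av{D/\sigma}=\Phi+c$ for a
constant $c$. Next use the identities
\begin{gather*}
 \frac2{\sigma^3}=\frac1\sigma-\partial_\theta\frac v{\sigma^2},\qquad
 \frac v{(u-v)\sigma^2}=\frac1{S^2}\Bigl(\frac{1+uv}{\sigma^2}-\frac u{u-v}\Bigr),\\
 (u+v)^2(1-uv)=-S^2(1+uv)+\sigma^2(2u^2-1+uv).
\end{gather*}
Together with \eqref{eq:means} they yield
\begin{align*}
 \av{D/\sigma^3}&=\frac{\Phi+c}2+\frac12\av{\frac{v\,\partial_\theta D}{\sigma^2}}
                 =\frac{\Phi+c}2-\frac{uL}{S^2}-\frac1S,\\
 \av{\sigma D}&=\av{v\,\partial_\theta D}=2uL-2S\Lambda,\\
 \av{(u+v)^2(1-uv)\lambda_+/\sigma^2}&=S^2+(2u^2-1)\Lambda+ue^{-h}.
\end{align*}
Substitution in \eqref{eq:Uellipse} gives
\begin{equation}\label{eq:excess}
 \E(H-h)^+=\Bigl(\frac S8+\frac1{2S}\Bigr)(\Phi+c)
 +\frac{u(L+Se^{-h})}{2S^3}-\frac{uL}{4S}-\frac14.
\end{equation}
As $h\to0$, we have $\Phi=O(h)$, $L=O(h)$ and $L+Se^{-h}=O(h^3)$. The left side
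stays bounded, so $c=0$. Differentiating, with $\Phi'=-2L/S$ and $L'=2S/u-1$,
proves \eqref{eq:law}.

For the second moment use $\E H^2=2\int_0^\infty\E(H-h)^+\dd h$. The right side of
\eqref{eq:excess} equals
\[
 \frac{\mathrm d}{\mathrm dh}
 \left[\frac{u\Phi}8-\frac h4-\frac{L+Se^{-h}}{4S^2}\right]
 +\frac{e^{-h}}{2u}+\frac\Phi{2S}.
\]
The bracket tends to $0$ at $0$ and, by \eqref{eq:Phi}, to $\frac14-\frac12\log2$ at
infinity. The second term has integral $\frac12\log2$. In the third, integrate by
parts and substitute $x=\log\coth(h/2)$, so that $h=\log\coth(x/2)$ and
$\cosh h=\coth x$. This gives
\[
 \int_0^\infty\frac\Phi{2S}\dd h
 =\int_0^\infty x\Bigl(\log\coth\frac x2-2\log\coth x\Bigr)\dd x
 =\frac74\zeta(3)-\frac78\zeta(3),
\]
where we used $\log\coth(x/2)=2\sum_{k\text{ odd}}e^{-kx}/k$. The total is
$\frac14+\frac78\zeta(3)$, as required.
\end{proof}

For $d\geq3$, Theorem~\ref{thm:general} determines the law of $H$ as an integral of
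an explicit density. We have evaluated its mean, but have not found a closed
formula for its distribution function.

\section{Consistency checks}
The following comparisons are not used in the proofs.

For $n=3$, equation \eqref{eq:dD} gives $\partial_ID_I=\ii/(4V_I)$, so the right side
of \eqref{eq:plane} is $1$. For $n=4$, send one of the three fixed points to
infinity and let $I$ index the remaining points $0,1,z$. In the notation of
Lemma~\ref{lem:U}, the coefficient of $D(z)$ in \eqref{eq:plane} becomes
\[
 \frac4{\ii\pi}\,\partial_I\frac{V_I}{A_I^2}=\frac{3ab-(1+a+b)y^2}{\pi y^5}.
\]
This is the coefficient in \cite[Theorem~3.2]{MM}.

At $d=2$, the series in \eqref{eq:mean} begins
$1.316958+0.012698+0.002131+0.000704$. Its tail is approximately $0.000842$, in
agreement with $m_2=4/3$. Finally, expansion of \eqref{eq:excess} at the origin gives
\[
 \E(H-h)^+=\frac43-h+\frac8{45}h^2+O(h^3).
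\]
The constant term recovers the mean distance of Marshall and Martin, and the linear
term confirms that the law \eqref{eq:law} has total mass one.

\begin{thebibliography}{99}
\bibitem{BV} C. Berg and C. Vignat, Linearization coefficients of Bessel
polynomials and properties of Student $t$-distributions,
\emph{Constr. Approx.} 27 (2008), 15--32.
\bibitem{Bliard} G. Bliard, Notes on $n$-point Witten diagrams in AdS$_2$,
arXiv:2204.01659.
\bibitem{CY} K. C. Chung and T. H. Yao, On lattices admitting unique Lagrange
interpolations, \emph{SIAM J. Numer. Anal.} 14 (1977), 735--743.
\bibitem{DD} A. I. Davydychev and R. Delbourgo, A geometrical angle on Feynman
integrals, \emph{J. Math. Phys.} 39 (1998), 4299--4334.
\bibitem{DO} F. A. Dolan and H. Osborn, Conformal four point functions and the
operator product expansion, \emph{Nuclear Phys. B} 599 (2001), 459--496.
\bibitem{GPZ} V. Gon\c{c}alves, R. Pereira and X. Zhou, $20'$ five-point function
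from $AdS_5\times S^5$ supergravity, arXiv:1906.05305.
\bibitem{KS} Z. Kabluchko and P. Schange, Expected hyperbolic volumes of random
beta polytopes, arXiv:2604.27793.
\bibitem{MM} T. Marshall and G. Martin, Random complex cross ratios,
arXiv:2611.07670.
\bibitem{Martin} G. J. Martin, Random ideal hyperbolic quadrilaterals, the cross
ratio distribution and punctured tori, \emph{J. London Math. Soc.} 100 (2019),
851--870.
\bibitem{NPSV} D. Nandan, M. F. Paulos, M. Spradlin and A. Volovich, Star
integrals, convolutions and simplices, arXiv:1301.2500.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed.,
Oxford University Press, 1939.
\bibitem{Zagier} D. Zagier, The dilogarithm function, in \emph{Frontiers in Number
Theory, Physics, and Geometry II}, Springer, 2007, 3--65.
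\bibitem{Zhou} X. Zhou, Recursion relations in Witten diagrams and conformal
partial waves, arXiv:1812.01006.
\end{thebibliography}
\end{document}
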